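\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\O{\mathcal O}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\GL{\mathrm{GL}}
\def\NN{\mathrm N}
\def\MM{\mathrm M}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Sharp bounds for the distance to normal elements]{Sharp bounds for the distance to normal elements\\ in $C^*$-algebras of real rank zero}
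\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d_1(A)$ be the largest distance from a translate $A-\lambda I$ to the identity component of the invertible group. We prove that in a separative $C^*$-algebra of real rank zero the distance from $A$ to the normal elements with finite spectra equals $d_1(A)+O(\|[A,A^*]\|^{1/2})$. For operators on a separable Hilbert space the square of this distance equals $d_1(A)^2+O(\|[A,A^*]\|)$, and the order of the remainder is optimal for all values of $d_1(A)$ and $\|[A,A^*]\|$.
\end{abstract}

\maketitle

\section*{Introduction}

An operator $A$ can be far from the normal operators because its self-commutator is large, or because some translate $A-\lambda I$ has a nonzero index. Answering a question of Halmos \cite{Ha}, Lin \cite{L1} showed that for matrices of norm at most one a small self-commutator forces a small distance, uniformly in the dimension. A short proof is given in \cite{FR1}. The index enters through the Brown--Douglas--Fillmore theorem \cite{BDF}, its quantitative form \cite{BD}, and the results of \cite{L2,FR2,FS} on $C^*$-algebras of real rank zero.

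Kachkovskiy and Safarov \cite[Theorem 1.1]{KS} accounted for both effects in one inequality. Let $\NN_f(\A)$ be the set of normal elements with finite spectra in a unital $C^*$-algebra $\A$, let $\GL_0(\A)$ be the identity component of its invertible group, and let
$$
d_1(A):=\sup_{\lambda\in\C}\dist\bigl(A-\lambda I,\GL_0(\A)\bigr).
$$
They proved that, if $\A$ has real rank zero, then for all $A\in\A$
\begin{equation}\label{KS}
d_1(A)\ \le\ \dist(A,\NN_f(\A))\ \le\ C\bigl(d_1(A)+\|[A,A^*]\|^{1/2}\bigr)
\end{equation}
with an unspecified universal constant $C$. The exponent $1/2$ is optimal when $d_1(A)=0$. When $d_1(A)>0$, however, the two bounds in \eqref{KS} differ at least by the factor $C$, no matter how small the self-commutator is. This leaves two questions.
\begin{enumerate}
\item[{\bf(Q)}] Is $d_1(A)$ the exact value of the distance in the limit $[A,A^*]\to0$?
\item[{\bf(Q$'$)}] If so, what is the order of the remainder?
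\end{enumerate}
Apart from \eqref{KS}, the closest results known to us concern normal elements. For these, Friis and R{\o}rdam \cite[Theorem 3.2]{FR2} proved that the distance vanishes when $d_1(A)=0$. The effect of the index on distances between unitary orbits of normal elements was studied by Davidson \cite{D1} in the Calkin algebra, and by Hu and Lin \cite{HL} in a class of simple algebras.

The main results of this paper are Theorems \ref{t:main} and \ref{t:hilbert}. They give
\begin{enumerate}
\item[--] the inequality \eqref{KS} with the optimal coefficient $1$ in front of $d_1(A)$, and hence a positive answer to {\bf(Q)}, in all separative algebras of real rank zero;
\item[--] the same upper bound in every algebra of real rank zero, after passing to a direct sum of copies of $A$;
\item[--] a complete answer to {\bf(Q$'$)} for operators on a separable Hilbert space. Here the remainder has the order $\|[A,A^*]\|/d_1(A)$, rather than $\|[A,A^*]\|^{1/2}$, as soon as $\|[A,A^*]\|\le d_1(A)^2$.
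\end{enumerate}
Our proofs use \eqref{KS}. For finite matrices, where $d_1(A)=0$, the results reduce to it.

\section{Notation and results}

\subsection{Main theorems}
A unital $C^*$-algebra $\A$ has \emph{real rank zero} if the self-adjoint elements with finite spectra are dense among the self-adjoint elements. It is \emph{separative} if
$$
p\oplus p\sim p\oplus q\sim q\oplus q\quad\Longrightarrow\quad p\sim q
$$
for all projections $p,q$ in matrix algebras over $\A$, where $\sim$ is Murray--von Neumann equivalence. We write $A^{(k)}\in\MM_k(\A)$ for the direct sum of $k$ copies of $A$.

\begin{theorem}\label{t:main}
There is a universal constant $C$ with the following property. Let $\A$ be a unital $C^*$-algebra of real rank zero, and let $A\in\A$. If $\A$ is separative, then
\begin{equation}\label{main1}
d_1(A)\ \le\ \dist(A,\NN_f(\A))\ \le\ d_1(A)+C\,\|[A,A^*]\|^{1/2}.
\end{equation}
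Whether or not $\A$ is separative,
\begin{equation}\label{main2}
\inf_{k\ge1}\ \dist\bigl(A^{(k)},\NN_f(\MM_k(\A))\bigr)\ \le\ d_1(A)+C\,\|[A,A^*]\|^{1/2}.
\end{equation}
\end{theorem}

\begin{cor}
If $A$ is a normal element of a separative unital $C^*$-algebra $\A$ of real rank zero, then $\dist(A,\NN_f(\A))=d_1(A)$.
\end{cor}

\begin{theorem}\label{t:hilbert}
Let $H$ be a separable infinite dimensional Hilbert space, and let $\NN$ be the set of normal operators in $\B(H)$. Then
\begin{equation}\label{main3}
d_1(A)^2\ \le\ \dist(A,\NN)^2\ \le\ d_1(A)^2+C\,\|[A,A^*]\|
\end{equation}
for all $A\in\B(H)$, where $C$ is a universal constant. Conversely, for all $d\ge0$ and $h>0$ there is an operator $A\in\B(H)$ with $d_1(A)=d$, $\|[A,A^*]\|=h$ and
\begin{equation}\label{main4}
\dist(A,\NN)^2\ \ge\ d^2+h/8.
\end{equation}
\end{theorem}

\begin{remark}
The separative algebras of real rank zero include those of stable rank one, the purely infinite simple algebras and all von Neumann algebras. The class is closed under corners, quotients and extensions of real rank zero (see \cite{AGOP,AGOR,BP2}). Non-separative algebras of real rank zero were constructed only recently \cite{AGL}. We do not know whether \eqref{main1} holds in them. Nor do we know whether the analogue of \eqref{main3} holds in all separative algebras of real rank zero.
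\end{remark}

\begin{remark}
By (H$_1$) below, \eqref{main3} remains true if $d_1(A)$ is replaced with the supremum of the essential minimum moduli of those $A-\lambda I$ which are Fredholm of nonzero index (with $\sup\varnothing=0$). Thus the leading term depends only on the image of $A$ in the Calkin algebra.
\end{remark}

\subsection{Notation}
We regard all $C^*$-algebras as algebras of operators, and all ideals are closed and two-sided. Further,
\begin{itemize}
\item $C$ denotes universal constants, which may change from line to line;
\item $A-\lambda:=A-\lambda I$ and $\delta(A):=\|[A,A^*]\|^{1/2}$;
\item $\Lambda:=\Z+i\Z$, and $\O_r(\lambda)$ is the open disc with centre $\lambda$ and radius $r$;
\item $\one_\Omega(X)$ is the spectral projection of a self-adjoint operator $X$ for a set $\Omega$;
\item $m(T):=\min\sigma(|T|)$, and $m_e(T)$ is the same quantity for the image of $T\in\B(H)$ in the Calkin algebra;
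\item $\langle q\rangle$ is the ideal generated by $q$;
\item $d(T;\J)$ is the distance from the image of $T$ in $\A/\J$ to $\GL_0(\A/\J)$, and $d(T):=d(T;\{0\})$.
\end{itemize}
Since elements of $\GL_0(\A/\J)$ lift to $\GL_0(\A)$, we have
\begin{equation}\label{lift}
d(T;\J)=\inf\{\|T-S-K\|:\ S\in\GL_0(\A),\ K\in\J\}.
\end{equation}
For $\J=\A$ both sides are understood to be zero.

We use the following facts about a unital algebra $\A$ of real rank zero.
\begin{enumerate}
\item[(R$_1$)] Its quotients, corners and matrix algebras have real rank zero, and its ideals have approximate units of projections \cite{BP1}.
\item[(R$_2$)] If $X=X^*\in\A$ and $s<t$, then $\one_{(-\infty,s]}(X)\le p\le\one_{(-\infty,t)}(X)$ for some projection $p\in\A$ \cite{Br}.
\item[(R$_3$)] A unitary in $\A$ with trivial $K_1$-class lies in $\GL_0(\A)$ \cite[Lemma 2.2]{L2}.
\item[(R$_4$)] Let $\A$ be separative. Then every class in $K_1(\A)$ contains a unitary from $\A$. Also, $p\oplus e\sim p'\oplus e$ implies $p\sim p'$ if $e$ is subequivalent to a multiple of $p$ and to a multiple of $p'$ \cite[Theorem 3.1 and Lemma 1.3]{AGOR}.
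\end{enumerate}
We also need three facts about Hilbert space operators. In the first two, $H$ is separable and infinite dimensional, and $\A=\B(H)$.
\begin{enumerate}
\item[(H$_1$)] One always has $d(T)\le\max\{m_e(T),m_e(T^*)\}$. If $T$ is Fredholm, then $d(T)=0$ when $\ind T=0$, and $d(T)=m_e(T)$ when $\ind T\ne0$ \cite{Bo}.
\item[(H$_2$)] Let $\pi$ be a unital representation of $C^*(I,A)$ on a separable space which annihilates the compact operators in this algebra. Then $A$ is a norm limit of operators unitarily equivalent to $A\oplus\pi(A)$ \cite{V}.
\item[(H$_3$)] If $X,Y$ are self-adjoint and $f,f',f''$ are bounded and continuous on $\R$, then $\|f(X)-f(Y)\|\le C\|f\|_{C^2}\|X-Y\|$ and $\|[f(X),Y]\|\le C\|f\|_{C^2}\|[X,Y]\|$ (see \cite[Section 2]{KS} and the references there).
\end{enumerate}

\subsection{Plan of proof}
In Section \ref{s:split} we show that a perturbation of order $\delta(A)$ splits off from $A$ a normal summand with finite spectrum. In Section \ref{s:reduce} we cut its eigenprojections into many equivalent pieces and move the eigenvalues in all directions, by at most $d_1(A)+C\delta(A)$. This leaves the self-commutator unchanged and, by the lemmas of Section \ref{s:ideals}, reduces $d_1$ to the order $\delta(A)$. Theorem \ref{t:main} then follows from \eqref{KS}.

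Auxiliary normal summands were used in this subject in \cite{D2,BD}. The observation that a grid of full eigenprojections makes $d_1$ small appears, for stable rank one, in the proof of \cite[Lemma 3.2]{AGL}. In our situation the summand has to be found inside $A$, and it has to serve all quotients of $\A$ at once.

For Theorem \ref{t:hilbert} a final correction of order $\delta(A)$ is too large. It cannot be applied to the eigenvectors whose eigenvalues have already been moved by nearly $d_1(A)$. We replace it with corrections of orders $2^{-k}\delta(A)$, $k\ge0$, acting on different subspaces. They come from regrouping an infinite direct sum of Bergman space operators, as in the Eilenberg swindle. Section \ref{s:aux} contains the estimates needed to accommodate these subspaces, and the proofs are completed in Section \ref{s:proofs}.

\section{Splitting off a normal summand}\label{s:split}

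In this section $\A$ is any unital $C^*$-algebra, $A=X+iY\in\A$ with self-adjoint $X,Y$, and $\delta(A)\le1$. As in \cite{KS}, fix a real function $\rho\in C_0^\infty(\R)$ supported in $[-1,1]$ such that $\sum_{j\in\Z}\rho(t-j)^2=1$. For $z=j+ik\in\Lambda$ put
$$
a_z:=\rho(Y-k)\,\rho(X-j),\qquad \Phi_z:=a_z^*a_z.
$$
Only finitely many $a_z$ are nonzero, and $\sum_z\Phi_z=I$. The norm of a column $(b_z)$ of operators is $\|\sum_zb_z^*b_z\|^{1/2}$.

\begin{lemma}\label{l:columns}
The norms of the columns $\bigl(a_z(A-z)\bigr)$, $\bigl(a_z(A-z)^*\bigr)$ and $\bigl((A-z)a_z\bigr)$ are bounded by a universal constant $c_0\ge1$.
\end{lemma}

\begin{proof}
The operator $\sum_jb_j^*b_j$ is the average of $|\sum_j\pm b_j|^2$ over all choices of signs, and the functions $\sum_j\pm\rho(t-j)$ are uniformly bounded in $C^2$. By (H$_3$), the columns $([\rho(X-j),Y])_j$ and $([\rho(Y-k),X])_k$ have norms at most $C$. Hence so do $([a_z,Y])$ and $([a_z,X])$. The columns $(a_z(X-j))$ and $((Y-k)a_z)$ have norms at most $1$. Each column in the lemma is a linear combination of the last four.
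\end{proof}

Let $\xi$ be a unit vector. The numbers $w_z:=\|a_z\xi\|^2$ add up to $1$. Lemma \ref{l:columns} and the identity $(z-\lambda)a_z=a_z(A-\lambda)-a_z(A-z)$ give
\begin{equation}\label{moments}
\sum_zw_z|z-\lambda|^2\le\bigl(\|(A-\lambda)\xi\|+c_0\bigr)^2,\qquad \sum_zw_z\,m(A-z)^2\le c_0^2.
\end{equation}
In particular, by Chebyshev's inequality,
\begin{equation}\label{mass}
\sum_{|z-\lambda|\le8c_0}(\Phi_z\xi,\xi)\ge\frac34\qquad\text{whenever}\quad\|(A-\lambda)\xi\|\le3c_0.
\end{equation}
Let $n_0$ be the largest number of points of $\Lambda$ in a closed disc of radius $8c_0$, and let $\theta:=3/(4n_0)$.

\begin{lemma}\label{l:near}
The set $\Sigma:=\{z\in\Lambda:\|\Phi_z\|\ge\theta\}$ satisfies $\dist(\lambda,\Sigma)\le m(A-\lambda)+13c_0$ for all $\lambda\in\C$.
\end{lemma}

\begin{proof}
Let $D(\lambda)$ be the distance from $\lambda$ to $\Sigma':=\{\zeta\in\C:m(A-\zeta)\le2c_0\}$. Take a unit vector $\xi$ and put $t=\|(A-\lambda)\xi\|$. By \eqref{moments}, the points $z\notin\Sigma'$ have total weight at most $1/4$, and so do the points with $|z-\lambda|>2(t+c_0)$. Therefore $D(\lambda)\le2(m(A-\lambda)+c_0)$ for every $\lambda$. Using this bound at the points $z$, and \eqref{moments} again, we get
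$$
D(\lambda)\le\sum_zw_z\bigl(|z-\lambda|+D(z)\bigr)\le(t+c_0)+4c_0.
$$
Thus $D(\lambda)\le m(A-\lambda)+5c_0$. By \eqref{mass}, every point of $\Sigma'$ is within $8c_0$ of $\Sigma$.
\end{proof}

\begin{lemma}\label{l:split}
There are universal constants $R_0$ and $c_1$ with the following property. Let $z_1,\dots,z_l\in\Lambda$ (repetitions are allowed), and let $q_1,\dots,q_l\in\A$ be projections such that, for every $j$,
\begin{equation}\label{split-hyp}
q_j\le\one_{(\theta/2,\infty)}(\Phi_{z_j}),\qquad \sum_{i\ne j,\ |z_i-z_j|<R_0}\|q_iq_j\|\le\frac14.
\end{equation}
Then there are mutually orthogonal projections $\tilde q_j\sim q_j$ in $\A$ such that the operators $Q=\sum_j\tilde q_j$, $M=\sum_jz_j\tilde q_j$ and $A_0=(I-Q)A(I-Q)$ satisfy
$$
\|A-A_0-M\|\le c_1,\qquad\delta(A_0)\le c_1.
$$
\end{lemma}

\begin{proof}
Let $W\colon\bigoplus_jq_jH\to H$ be the row $(q_1,\dots,q_l)$. Put $Z=\bigoplus_jz_jq_j$ and $G=W^*W=(q_iq_j)$. For a fixed $z$, the block of $G$ formed by the indices with $z_j=z$ has norm at most $5/4$. Hence $\sum_{z_j=z}q_j\le\frac54\one_{(\theta/2,\infty)}(\Phi_z)\le3\theta^{-1}\Phi_z$. By Lemma \ref{l:columns},
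$$
\|W\|+\|W^*A-ZW^*\|+\|W^*A^*-Z^*W^*\|\le C.
$$
It follows that $\|[G,Z]\|=\|[G,Z^*]\|\le C$, with $C$ independent of $R_0$.

Choose a smooth function $\varphi$ supported in $\O_1(0)$ with $|\varphi|\le\varphi(0)=1$, and write $\varphi(x+iy)=\int e^{i(sx+ty)}\hat\varphi(s,t)\,ds\,dt$. Put $U_{s,t}=\exp\bigl(iR_0^{-1}(s\re Z+t\im Z)\bigr)$ and
$$
G'=\int\hat\varphi(s,t)\,U_{s,t}\,G\,U_{s,t}^*\,ds\,dt.
$$
Then $\|G-G'\|\le C/R_0$, and we fix $R_0$ so that this is at most $1/4$. The entries of $G'$ are $\varphi((z_i-z_j)/R_0)\,q_iq_j$, so $\|G'-I\|\le1/4$ by \eqref{split-hyp}. Thus $\|G-I\|\le1/2$, and the binomial series shows that $\|[G^{-1/2},Z]\|\le C$.

The isometry $V=WG^{-1/2}$ is a row with entries $v_j\in\A$, and
$$
\|AV-VZ\|+\|A^*V-VZ^*\|\le C.
$$
Put $\tilde q_j=v_jv_j^*$, so that $Q=VV^*$ and $M=VZV^*$. The last estimate bounds the norms of $(I-Q)AQ$, $QA(I-Q)$ and $QAQ-M$. This proves the first assertion. The second follows from the identity
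$$
[A_0,A_0^*]=(I-Q)\bigl([A,A^*]-AQA^*+A^*QA\bigr)(I-Q).\qedhere
$$
\end{proof}

\section{Ideals and invertible operators}\label{s:ideals}

In this section $\A$ is unital and has real rank zero. The first two lemmas describe ideals which can be ignored when one approximates by invertible operators.

\begin{lemma}\label{l:finite-rank}
Let $\J$ be an ideal generated by finitely many projections whose ranks in the irreducible representations of $\A$ are bounded. If $d(B;\J)=0$, then $d(B)=0$.
\end{lemma}

\begin{proof}
Call a unital algebra $\B$ \emph{good} if $\GL_0(\B)$ is dense in it. The conclusion of the lemma holds for every ideal $\J$ such that $e\A e$ is good for all projections $e\in\J$. Indeed, by \eqref{lift} and (R$_1$), $B$ is a limit of operators $S(I+K)$ with $S\in\GL_0(\A)$ and $K\in e\A e$, $e\in\J$. It remains to write $I+K=(I-e)+(e+K)$.

Next, a unital algebra $\B$ of real rank zero whose irreducible representations have dimensions at most $k$ is good. To see this, let $\J_k$ be the common kernel of the irreducible representations of dimensions less than $k$. By induction, $\B/\J_k$ is good. The ideal $\J_k$ is homogeneous. Hence, for a projection $e\in\J_k$, the algebra $e\B e$ is a finite direct sum of section algebras of locally trivial matrix bundles over compact Hausdorff spaces \cite{Fe}. Real rank zero forces these spaces to be totally disconnected. So the bundles are trivial, the locally constant sections are dense, and $e\B e$ is good. By the first paragraph, $\B$ is good.

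Finally, a projection $e$ in the given ideal $\J$ is subequivalent to a finite direct sum of its generators. Therefore the irreducible representations of $e\A e$ have bounded dimensions, and $e\A e$ is good.
\end{proof}

The next lemma is the only place where separativity is used. Its proof adapts arguments from \cite[Theorems 2.8 and 3.3]{AGOR}.

\begin{lemma}\label{l:absorb}
Let $B\in\A$, let $q\in\A$ be a projection with $qB=Bq=0$, and let $d(B;\langle q\rangle)<t$. Then $d(B^{(k)})<t$ in $\MM_k(\A)$ for some $k$. If $\A$ is separative, one can take $k=1$.
\end{lemma}

\begin{proof}
Put $\J=\langle q\rangle$ and choose $S\in\GL_0(\A)$, $K\in\J$ with $\|B-S-K\|<t$. The operator $B_1=(I-q)(S+K)(I-q)$ satisfies $\|B-B_1\|<t$ and $B_1-S\in\J$. By (R$_2$), there is a projection $p\in\A$ with
$$
\one_{[0,\eps/2]}(|B_1|)\le p\le\one_{[0,\eps)}(|B_1|).
$$
We have $p\ge q$. If $\eps$ is small, then $p\in\J$ because $B_1$ is invertible modulo $\J$, and $B_2=B_1(I-p)$ satisfies $\|B-B_2\|<t$.

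Since $B_2$ is bounded below on $(I-p)H$, we have $B_2=w|B_2|$ with a partial isometry $w\in\A$ such that $w^*w=I-p$. Put $p'=I-ww^*$ and $u_0=S|S|^{-1}\in\GL_0(\A)$. Then $p'\ge q$ and $u_0^*w\in I+\J$. Hence $p'\in\J$ and $[p]=[p']$ in $K_0(\J)$. By (R$_1$), $p\oplus e\sim p'\oplus e$ for a projection $e$ over $\J$. Such an $e$ is subequivalent to a multiple of $q$, so that
\begin{equation}\label{stable}
p\oplus q^{(l)}\sim p'\oplus q^{(l)}\qquad\text{for some }l.
\end{equation}

Let $\A$ be separative. Then $p\sim p'$ by (R$_4$), so $w$ extends to a unitary $u\in\A$ with $u(I-p)=w$. As $u_0^*u\in I+\J$, the class $[u]\in K_1(\A)$ comes from $K_1(\J)$. The corner $p\A p$ is full in $\J$, so its inclusion induces an isomorphism of $K_1$-groups. By (R$_4$), there is a unitary $v\in p\A p$ with $[v+I-p]=-[u]$. By (R$_3$), $u'=u(v+I-p)\in\GL_0(\A)$. Since $B_2=u'|B_2|$, we have $d(B_2)=0$.

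In general, \eqref{stable} gives $p^{(n)}\sim p'^{(n)}$ for $n=l+1$. Indeed, one can replace the summands $p$ by $p'$ one at a time, because the other $l$ summands always contain $q^{(l)}$. Hence $w^{(n)}$ extends to a unitary $u\in\MM_n(\A)$. As above, $-[u]$ comes from $K_1(p\A p)$, and is therefore represented by a unitary $v\in\MM_{ns}(p\A p)$ for some $s$. The unitary $u'=u^{(s)}(v^s+I-p^{(ns)})$ has trivial class, and $B_2^{(ns)}=u'|B_2^{(ns)}|$. Thus $k=ns$ will do.
\end{proof}

We call a projection \emph{$n$-divisible} if it is a sum of $n$ mutually orthogonal equivalent projections. See \cite{PR} for a systematic study of divisibility in real rank zero.

\begin{lemma}\label{l:divide}
{\rm(a)} Let $p\in\A$ be a projection, and let $\pi$ be an irreducible representation with $\rank\pi(p)\ge n$. Then $\pi(f)\ne0$ for some $n$-divisible $f\le p$.

{\rm(b)} Let $f$ be $n$-divisible, let $q_1,\dots,q_l$ be projections, and let $\eps>0$. Then there is an $n$-divisible $q\le f$ such that $\|q_iq\|\le\eps$ for all $i$ and $f-q$ lies in the ideal generated by $q_1,\dots,q_l$.
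\end{lemma}

\begin{proof}
(a) The algebra $\pi(p\A p)$ contains a self-adjoint operator with at least $n$ points in its spectrum. Approximating its preimage by an element with finite spectrum, we find orthogonal projections $e_1,\dots,e_n\le p$ with $\pi(e_j)\ne0$. By irreducibility, $\pi(x)\ne0$ for some $x=e_1x_1e_2\cdots x_{n-1}e_n$ with $x_j\in\A$. By (R$_2$), there is a projection $e\in\A$ such that $\pi(e)\ne0$ and $x$ is bounded below on $eH$. Each right factor $e_jx_j\cdots e_n$ of $x$ is then bounded below on $eH$, so $e$ is equivalent to a subprojection of $e_j$. Let $f$ be the sum of these subprojections.

(b) Write $f=\sum_{j=1}^nv_jv_j^*$ with $v_j^*v_j=e$, and put $b=\sum_{i,j}v_j^*q_iv_j$. Applying (R$_2$) in $e\A e$, we find a projection $e'\le e$ such that $\|e'be'\|\le(\eps/n)^2$ and $e-e'$ is dominated by a multiple of $b$. Then $q=\sum_jv_je'v_j^*$ has the required properties.
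\end{proof}

\section{Reduction of the index term}\label{s:reduce}

\begin{theorem}\label{t:reduce}
Let $\A$ be a unital algebra of real rank zero, and let $A\in\A$, $\delta(A)\le1$. Then there are $A'\in\A$ and $k\ge1$ such that
$$
\|A-A'\|\le d_1(A)+C,\qquad\delta(A')\le C,\qquad d_1\bigl(A'^{(k)}\bigr)\le C.
$$
If $\A$ is separative, one can take $k=1$.
\end{theorem}

\begin{proof}
Put
$$
r=d_1(A),\quad c=c_1+1,\quad R_1=r+13c_0+2,\quad R=R_1+R_0+2c.
$$
Let $n$ be the number of points $z\in\Lambda$ with $|z|\le R$. By (R$_2$), there are projections $p_z\in\A$ with
$$
\one_{[3\theta/4,\infty)}(\Phi_z)\le p_z\le\one_{(\theta/2,\infty)}(\Phi_z).
$$

\emph{Step 1: choice of projections.} Fix $\lambda\in\Lambda$. Let $\J$ be the ideal generated by the $p_z$ with $|z-\lambda|\le R_1$. Let $\I\subset\J$ be the ideal generated by all their $n$-divisible subprojections.

Suppose that $\J\ne\A$. In $\A/\J$ we have $\|\Phi_z\|\le3\theta/4$ for $|z-\lambda|\le R_1$. Lemma \ref{l:near}, applied in this quotient, gives $m(A-\lambda)\ge r+2$ there. As $\delta(A)\le1$, the image of $A-\lambda$ is invertible. It is at distance at most $r$ from $\GL_0(\A/\J)$, and the open ball of radius $r+2$ about it consists of invertible elements. Hence it lies in $\GL_0(\A/\J)$. Thus $d(A-\lambda;\J)=0$, and this is also true if $\J=\A$.

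By Lemma \ref{l:divide}(a), the generators of $\J$ have ranks less than $n$ in all irreducible representations of $\A/\I$. So Lemma \ref{l:finite-rank} gives $d(A-\lambda;\I)=0$. By \eqref{lift}, $d(A-\lambda;\I')<1$ for an ideal $\I'$ generated by finitely many of the generators of $\I$. For $|\lambda|>\|A\|$ one can take $\I'=\{0\}$.

Collecting these generators for all $\lambda$, we obtain a finite list of $n$-divisible projections $f_j\le p_{z_j}$ such that, for every $\lambda\in\Lambda$,
\begin{equation}\label{list}
d(A-\lambda;\I')<1\quad\text{for each ideal $\I'$ containing all $f_j$ with }|z_j-\lambda|\le R_1.
\end{equation}

\emph{Step 2: construction of $A'$.} Apply Lemma \ref{l:divide}(b) successively to $f_1,f_2,\dots$. At the $j$th step use the previously constructed $q_i$ with $|z_i-z_j|<R_0$. If $\eps$ is small enough, we get $n$-divisible projections $q_j\le f_j$ satisfying \eqref{split-hyp}. Moreover, $f_j$ lies in the ideal generated by the $q_i$ with $|z_i-z_j|<R_0$, including $i=j$.

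Let $\tilde q_j$, $Q$, $M$ and $A_0$ be given by Lemma \ref{l:split}. Since $\tilde q_j$ is $n$-divisible, it is a sum of orthogonal equivalent projections $e_{j,\lambda}$ indexed by the points $\lambda\in\Lambda$ with $|\lambda-z_j|\le R$. Put
$$
M'=\sum_{j,\lambda}\lambda\,e_{j,\lambda},\qquad A'=A_0+M'.
$$
Then $\|A-A'\|\le c_1+R=r+C$ and $\delta(A')=\delta(A_0)\le c_1$.

\emph{Step 3: the estimate for $d_1$.} Fix $\lambda\in\Lambda$, and let $q$ be the sum of the $e_{j,\lambda}$ over all $j$ with $|z_j-\lambda|\le R$. Then $q(A'-\lambda)=(A'-\lambda)q=0$. The ideal $\langle q\rangle$ contains $\tilde q_j$ and $q_j$ for all these $j$, and hence all $f_j$ with $|z_j-\lambda|\le R_1$.

We pass to $\A/\langle q\rangle$ and write operators as block matrices with respect to $I-Q$ and $Q$. By \eqref{list}, the group $\GL_0(\A/\langle q\rangle)$ contains an element
$$
\begin{pmatrix}A_0-\lambda+E_{11}&E_{12}\\E_{21}&M-\lambda+E_{22}\end{pmatrix},\qquad\|E_{ij}\|\le c.
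$$
In this quotient the spectrum of the block $M$ is at distance more than $R\ge2c$ from $\lambda$. Hence $D=M-\lambda+E_{22}$ lies in the identity component of the invertible group of its corner, and $\|D^{-1}\|\le1/c$. The Schur complement
$$
S=A_0-\lambda+E_{11}-E_{12}D^{-1}E_{21}
$$
is within $2c$ of the block $A_0-\lambda$. Triangular factorization shows that $S\oplus D$, and therefore $S\oplus Q$, lies in $\GL_0(\A/\langle q\rangle)$. Since $M'$ is normal with finite spectrum, $S\oplus(M'-\lambda)$ lies in the closure of this group. Thus $d(A'-\lambda;\langle q\rangle)\le2c$.

By Lemma \ref{l:absorb}, $d(A'^{(k)}-\lambda)<2c+1$ for some $k$, and then for all its multiples. In the separative case $k=1$, and $k=1$ always works if $|\lambda|>\|A'\|$. So one $k$ serves all $\lambda\in\Lambda$, and $d_1(A'^{(k)})\le2c+2$.
\end{proof}

\section{Three auxiliary lemmas}\label{s:aux}

All Hilbert spaces in this section are separable. We say that $S$ has \emph{infinite multiplicity} if it is unitarily equivalent to $S\oplus S\oplus\cdots$. The first lemma produces a prescribed eigenvalue at almost the least possible cost.

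\begin{lemma}\label{l:edge}
If $S$ has infinite multiplicity and $\delta(S)\le1$, then there is a normal operator $N$ with infinite dimensional kernel such that $\|S-N\|^2\le m(S)^2+C$.
\end{lemma}

\begin{proof}
Let $T$ have infinite multiplicity and $\delta(T)\le1$. If $T-\lambda$ is not invertible, then one of the numbers $m_e(T-\lambda)$, $m_e((T-\lambda)^*)$ is zero and the other is at most $1$. So $d_1(T)\le1$ by (H$_1$), and \eqref{KS} gives a normal $M_0$ with $\|T-M_0\|\le C$. Then $m_e(M_0)\le m(T)+C$. Replacing $M_0$ by zero on its spectral subspace for the disc $|z|\le m(T)+C+1$, we obtain a normal $M$ with
\begin{equation}\label{crude}
\dim\ker M=\infty,\qquad\|T-M\|\le m(T)+C.
\end{equation}
This proves the lemma if $m:=m(S)\le2$.

Let $m>2$. Then $S$ is invertible, and $S=v|S|$ with a unitary $v$. The operator $B=v(S^*S-m^2)^{1/2}$ has infinite multiplicity, $m(B)=0$ and $[B,B^*]=[S,S^*]$. By \eqref{crude}, there is a normal $M$ with infinite dimensional kernel such that $\|B-M\|\le c$, where $c$ is universal.

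Write $\hat T=\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$. The self-adjoint unitary $\hat v$ commutes with $\hat B$, and $\hat B=\hat v|\hat B|$, $\hat S=\hat v(m^2+\hat B^2)^{1/2}$. Therefore
\begin{equation}\label{psi}
\hat S\le\psi(\hat B),\qquad\psi(t):=\begin{cases}(m^2+t^2)^{1/2},&t\ge0,\\-(m^2+t^2)^{1/2},&t<0.\end{cases}
\end{equation}
Fix a smooth odd nondecreasing function $\tau_1$ with $\tau_1(t)=3/4$ for $t\ge1$. For a constant $K$ to be chosen below, put
$$
\tau(t)=\tau_1(t/K),\qquad b(t)=\frac t{t+im},\qquad g(t)=|b(t)|^2\bigl(t+m\tau(t)\bigr).
$$
As $g$ is odd, $g(\hat M)=\hat N$, where $N$ is the product of $M$ and a continuous function of $|M|$. Thus $N$ is normal and $\ker N\supset\ker M$.

Let us compare $g(\hat M)$ with $g(\hat B)$. Put $E=\hat M-\hat B$, $\alpha=b(\hat M)$ and $\beta=b(\hat B)$. Since $1-b(t)=im(t+im)^{-1}$ and $t|b(t)|^2=t-m^2\re(t+im)^{-1}$, the resolvent identity gives $\|\alpha-\beta\|\le c/m$ and
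$$
\hat M|\alpha|^2-\hat B|\beta|^2=\re\bigl(E-(I-\alpha)E(I-\beta)\bigr)=\re\bigl(E\beta+\alpha E(I-\beta)\bigr).
$$
Let $\xi$ be a unit vector and $x=\|\beta\xi\|$, so that $\|\alpha^*\xi\|=\|\alpha\xi\|\le x+c/m$. The quadratic form of the last displayed operator at $\xi$ is at most $2cx+c^2/m$ in modulus. By (H$_3$), $\|\tau(\hat M)-\tau(\hat B)\|\le C/K$, whence
$$
m\,\bigl|(\tau(\hat M)\alpha\xi,\alpha\xi)-(\tau(\hat B)\beta\xi,\beta\xi)\bigr|\le CK^{-1}mx^2+2cx+c^2/m.
$$
Fix $K$ so that $CK^{-1}\le1/8$. Adding the two bounds and using $4cx\le mx^2/8+32c^2/m$, we obtain
\begin{equation}\label{compare}
g(\hat M)\ge g(\hat B)-\tfrac m4|b(\hat B)|^2-C/m.
\end{equation}

We claim that
\begin{equation}\label{scalar}
\psi(t)-g(t)+\tfrac m4|b(t)|^2\le m+K^2/m,\qquad t\in\R.
\end{equation}
For $t<0$ the left hand side is at most $\psi(t)+|t|+m\le m$. For $t\ge0$,
$$
\psi-m=|b|^2\,\frac{\psi^2}{\psi+m}=|b|^2\Bigl(\psi-m+\frac{m^2}{\psi+m}\Bigr)\le|b|^2\Bigl(t+\frac m2\Bigr).
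$$
So the left hand side of \eqref{scalar} is at most $m+m|b|^2(3/4-\tau)$. The last term vanishes for $t\ge K$ and does not exceed $K^2/m$ for $0\le t\le K$.

By \eqref{psi}--\eqref{scalar}, $\hat S-\hat N\le m+C/m$. The spectrum of $\hat S-\hat N$ is symmetric about zero, so $\|S-N\|\le m+C/m$.
\end{proof}

The second lemma shows that the function $m_e(A-\lambda)$ can be close to its maximum only on a thin set.

\begin{lemma}\label{l:area}
Let $\delta(A)\le1$ and $\mu(\lambda):=m_e(A-\lambda)$. Suppose that $r\ge10$ and $r/2\le\mu\le r$ on $\O_{r/3}(\lambda_0)$. Then, for every $\eps\ge1/r$, the set
$$
F_\eps=\{\lambda\in\O_{r/10}(\lambda_0):\ \mu(\lambda)\ge r-\eps\}
$$
has area at most $C\eps r$.
\end{lemma}

\begin{proof}
We may assume that $t:=120\,\eps\le r/10$, since otherwise the bound is trivial. We work in a faithful representation of the Calkin algebra.

Let $\lambda\in F_\eps$ and $m=\mu(\lambda)$. The image $S$ of $A-\lambda$ is invertible, so $S=v|S|$ with a unitary $v$. The operator $T=S^*S-m^2$ has $0$ in its spectrum, and $\|[T,v]\|=\|S^*S-SS^*\|\le1$. Take a unit vector $\xi$ with $\|T\xi\|\le1/2$, and put $\xi_\omega=\xi+\omega v\xi$ for $|\omega|=1$. Then $\|T\xi_\omega\|\le2$ and
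$$
(v\xi_\omega,\xi_\omega)=\bar\omega+2(v\xi,\xi)+\omega(v^2\xi,\xi).
$$
This trigonometric polynomial has a coefficient equal to $1$, so its modulus is at least $1$ for some $\omega$. For this $\omega$ we have $1\le\|\xi_\omega\|\le2$, and $\eta=\xi_\omega/\|\xi_\omega\|$ satisfies $\|T\eta\|\le2$ and $|(v\eta,\eta)|\ge1/4$. As $\|(|S|-m)\eta\|\le\|T\eta\|/(2m)$, the number $w=(S\eta,\eta)$ satisfies $|w|\ge m/4-1/m\ge r/10$. Moreover,
$$
\mu(\lambda+z)^2\le\|(S-z)\eta\|^2\le r^2+2-2\re(\bar zw)+|z|^2.
$$
Hence $\mu(\lambda+z)^2\le r^2+2-tr/10+t^2$ on one third of the circle $|z|=t$. On the rest of the circle $\mu(\lambda+z)^2\le r^2$.

Denote by $f_t(\zeta)$ the mean of a function $f$ over the circle of radius $t$ about $\zeta$. The function $f(\zeta)=|\zeta-\lambda_0|^2-\mu(\zeta)^2$ is a supremum of real affine functions, so $f_t\ge f$ everywhere. For $\lambda\in F_\eps$ the above bounds give
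$$
f_t(\lambda)-f(\lambda)\ge t^2+(r-\eps)^2-\Bigl(r^2+1+t^2-\frac{tr}{30}\Bigr)\ge\frac{tr}{30}-3r\eps=r\eps.
$$
Let $\chi\ge0$ be a smooth function which equals $1$ on $\O_{r/10}(\lambda_0)$, is supported in $\O_{r/5}(\lambda_0)$, and has second derivatives bounded by $Cr^{-2}$. Then $|\chi_t-\chi|\le Ct^2r^{-2}$. Also, $\chi_t-\chi$ is supported in $\O_{r/3}(\lambda_0)$, where $|f|\le r^2$. Therefore
$$
r\eps\cdot\operatorname{area}F_\eps\le\int\chi\,(f_t-f)=\int f\,(\chi_t-\chi)\le Ct^2r^2\le C\eps^2r^2.\qedhere
$$
\end{proof}

The third lemma collects standard properties of Bergman space operators. Let $\Omega\subset\C$ be a nonempty bounded open set and $h>0$. Denote by $L(\Omega,h)$ the operator of multiplication by $z$ on the space of holomorphic functions in $L^2(\Omega,e^{-|z|^2/h^2})$. The transpose of an operator $L$ is $L^t=JL^*J$, where $J$ is a conjugation. Note that $L^t-\lambda=J(L-\lambda)^*J$.

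\begin{lemma}\label{l:model}
Let $L=L(\Omega,h)$, and let $T$ be either $L$ or $L^t$.
\begin{enumerate}
\item[\rm(b$_1$)] $\delta(T)\le2h$.
\item[\rm(b$_2$)] If $\lambda\notin\overline\Omega$, then $T-\lambda$ is invertible and $m(T-\lambda)\ge\dist(\lambda,\Omega)$.
\item[\rm(b$_3$)] If $\lambda\in\Omega$, then $T-\lambda$ is Fredholm, $\ind(L-\lambda)=-1$ and $\ind(L^t-\lambda)=1$.
\item[\rm(b$_4$)] If $a>0$ and $\O_{(2a+5)h}(\lambda)\subset\Omega$, then $\rank\one_{[0,ah]}(|T-\lambda|)\le C(a+2)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\|Lf\|^2-\|L^*f\|^2$ is the squared distance from $\bar zf$ to the holomorphic functions, that is, the least value of $\|u\|^2$ over the solutions of $\partial u/\partial\bar z=f$. H\"ormander's estimate \cite[Lemma 4.4.1]{Ho} for the weight $|z|^2/h^2$ gives a solution with $\|u\|^2\le2h^2\|f\|^2$. This proves (b$_1$).

For $\lambda\notin\overline\Omega$, the inverse of $L-\lambda$ is multiplication by $(z-\lambda)^{-1}$. For $\lambda\in\Omega$, the operator $L-\lambda$ is injective, and its range consists of the functions vanishing at $\lambda$. Transposing, we get (b$_2$) and (b$_3$) for $L^t$ as well.

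By (b$_1$), in both cases (b$_4$) reduces to bounding the number of orthonormal functions $f_j$ with $\|(L-\lambda)f_j\|\le(a+2)h$. Each of them has at least $3/4$ of its squared norm in the disc $D=\O_{2(a+2)h}(\lambda)$. For $z\in D$, the mean value inequality for $\zeta\mapsto f(\zeta)e^{-\bar z\zeta/h^2}$ on $\O_h(z)$ gives $|f(z)|^2e^{-|z|^2/h^2}\le Ch^{-2}\|f\|^2$ for all $f$. By Bessel's inequality, $\sum_j|f_j(z)|^2e^{-|z|^2/h^2}\le Ch^{-2}$. Integration over $D$ yields (b$_4$).
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:hilbert}}\label{s:proofs}

The left inequalities in \eqref{main1} and \eqref{main3} are contained in \eqref{KS}, because $\NN_f(\B(H))$ is dense in $\NN$. For the upper bounds we replace $A$ by $A/t$ with $t>\delta(A)$ and let $t\to\delta(A)$ at the end. So we may assume that $\delta(A)\le1$, and prove the bounds with $\|[A,A^*]\|$ replaced by $1$.

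\subsection{The upper bounds \eqref{main1} and \eqref{main2}}
Let $A'$ and $k$ be given by Theorem \ref{t:reduce}. By \eqref{KS}, applied in $\MM_k(\A)$, the operator $A'^{(k)}$ is within $C$ of $\NN_f(\MM_k(\A))$. Since $\|A^{(k)}-A'^{(k)}\|\le d_1(A)+C$, both bounds follow. \qed

\subsection{The upper bound \eqref{main3}}
Put $r=d_1(A)$ and $\mu(\lambda)=m_e(A-\lambda)$. If $r$ is bounded by a universal constant, the result follows from \eqref{KS}. We therefore assume that $r$ is large, and show that $\dist(A,\NN)\le r+C/r$.

\subsubsection{Models for the index function}
If $\mu(\lambda)\ge2$, then $A-\lambda$ is Fredholm, since $\delta(A)\le1$. For integers $\nu\ne0$ put
$$
\Omega_\nu=\{\lambda:\ \mu(\lambda)>2,\ \ind(A-\lambda)=\nu\},\qquad\Omega=\bigcup_{\nu\ne0}\Omega_\nu.
$$
These sets are open and bounded. By compactness, only finitely many $\Omega_\nu$ are nonempty. By (H$_1$), $\mu\le r$ on $\Omega$, and $\Omega\ne\varnothing$ as $r>3$.

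Let $h_k=2^{-k}$, $k\ge0$. Define $L_k$ as the direct sum, over the nonempty $\Omega_\nu$, of $|\nu|$ copies of $L(\Omega_\nu,h_k)$ if $\nu<0$, and of its transpose if $\nu>0$. Then $\ind(L_k-\lambda)=\ind(A-\lambda)$ on $\Omega$.

Let $A_0$ be a compression of $A$ to a subspace of finite codimension such that $\delta(A_0)\le c_1$. It will be chosen in \ref{ss:critical}. Put
$$
T_k=L_k^t\oplus L_{k+1}\quad(k\ge0),\qquad T'_0=A_0\oplus L_0^t,\qquad T'_k=L_k\oplus L_k^t\quad(k\ge1).
$$
Regrouping the summands, we have
\begin{equation}\label{swindle}
A_0\oplus\bigoplus_{k\ge0}T_k=\bigoplus_{k\ge0}T'_k.
\end{equation}

By Lemma \ref{l:model}, the operators $T_k-\lambda$ for $k\ge0$ and $T'_k-\lambda$ for $k\ge1$ are Fredholm of index zero when $\lambda\notin\partial\Omega$. Such $\lambda$ are dense, so $d_1=0$ for these $T_k$ and $T'_k$. If $\mu(\lambda)>2$, then $\lambda\notin\partial\Omega$ and $T'_0-\lambda$ is Fredholm of index zero. If $\mu(\lambda)\le2$, then $T'_0-\lambda$ and its adjoint have essential minimum moduli at most $3$. So $d_1(T'_0)\le3$.

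By \eqref{KS} and (b$_1$), there are normal operators $N_k$, $N'_k$ with
\begin{equation}\label{Nk}
\|T_k-N_k\|\le ch_k,\qquad\|T'_k-N'_k\|\le ch_k,\qquad k\ge0,
\end{equation}
where $c$ is a universal constant which we now fix. Rounding the eigenvalues, we may assume that $\sigma(N_k)$ is a finite subset of $h_k\Lambda$. The operators $N_k$ do not depend on $A_0$.

By a \emph{pair} we mean $(k,\lambda)$ with $\lambda\in\sigma(N_k)$, and we put $H_{k,\lambda}=\ker(N_k-\lambda)$. The function $\mu$ is $1$-Lipschitz, so (b$_2$) and \eqref{Nk} imply that for every pair
\begin{equation}\label{location}
\dist(\lambda,\Omega)\le ch_k,\qquad\mu(\lambda)\le r+ch_k.
\end{equation}
Let $\kappa\ge1$ be a universal constant, to be chosen below. We call a pair \emph{critical} if
$$
h_k\ge\kappa/r\qquad\text{and}\qquad\mu(\lambda)>r-2ch_k.
$$
By \eqref{location}, all other pairs satisfy
\begin{equation}\label{noncritical}
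\max\{\mu(\lambda),r/2\}+2ch_k\le r+3c\kappa/r.
\end{equation}
We shall realize all the spaces $H_{k,\lambda}$ inside eigenspaces of an operator approximating $A$, treating the two kinds of pairs separately.

\subsubsection{Critical pairs}\label{ss:critical}
Let $(k,\lambda)$ be critical. As $r$ is large, $\mu>r/2$ on $\O_{r/3}(\lambda)$, and this disc meets $\Omega$. Hence it lies in a single set $\Omega_\nu$, and $\mu\le r$ on it. For $\xi\in H_{k,\lambda}$ we have $\|(T_k-\lambda)\xi\|\le ch_k\|\xi\|$. So (b$_2$) and (b$_4$), applied to the summands of $T_k$, give
$$
\dim H_{k,\lambda}\le\rank\one_{[0,ch_k]}(|T_k-\lambda|)\le C|\nu|.
$$

Partition the plane into squares of side $r/20$. Call a square $\Delta$ \emph{marked} if it contains the point $\lambda_0$ of some critical pair. Then $\Delta\subset\Omega_\nu$ for some $\nu=\nu(\Delta)$.

Fix $k$ and consider the critical pairs $(k,\lambda)$ with $\lambda\in\Delta$. The discs $\O_{h_k/2}(\lambda)$ are disjoint. They lie in the set $F_\eps$ of Lemma \ref{l:area} with $\eps=(2c+1)h_k\ge1/r$. So there are at most $Cr/h_k$ such pairs. Summing over the $k$ with $h_k\ge\kappa/r$, we obtain
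\begin{equation}\label{demand}
\sum_{(k,\lambda)\ \text{critical},\ \lambda\in\Delta}\dim H_{k,\lambda}\ \le\ C\kappa^{-1}|\nu(\Delta)|\,r^2,
\end{equation}
where $C$ does not depend on $\kappa$.

Next we find a subspace of $H$ of at least this dimension. Let $\gamma$ be a point of the lattice $(R_0+17c_0)\Lambda$ lying in a marked square $\Delta$, and let $\nu=\nu(\Delta)$. The kernel of $A-\gamma$ or of its adjoint has dimension at least $|\nu|$, and $\|(A-\gamma)\xi\|\le\|\xi\|$ on it. By \eqref{mass}, no unit vector of this kernel is annihilated by all the projections $\one_{(\theta/2,\infty)}(\Phi_z)$ with $|z-\gamma|\le8c_0$. Hence one of them, say the one with $z=z_\gamma$, has a subprojection $q_\gamma$ of finite rank at least $|\nu|/n_0$.

The points $z_\gamma$, for all marked squares together, are more than $R_0$ apart. So Lemma \ref{l:split} applies to the finite family $(q_\gamma)$. It provides the compression $A_0$, which we regard as an operator on $(I-Q)H$, and a normal operator $M$ on $QH$ with $\|A-A_0\oplus M\|\le c_1$. The space $QH$ is the orthogonal sum of the subspaces $K_\Delta=\bigoplus_{\gamma\in\Delta}\tilde q_\gamma H$. They reduce $M$, the eigenvalues of $M$ on $K_\Delta$ are within $8c_0$ of $\Delta$, and
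$$
\dim K_\Delta\ge C^{-1}|\nu(\Delta)|\,r^2.
$$

We fix $\kappa$ so large that this exceeds the right hand side of \eqref{demand}. Then the spaces $H_{k,\lambda}$ of the critical pairs with $\lambda\in\Delta$ can be identified with mutually orthogonal subspaces of $K_\Delta$. Let $M'$ be equal to $\lambda$ on each such $H_{k,\lambda}$, and to the centre of $\Delta$ on the rest of $K_\Delta$. Comparing both $M$ and $M'$ on $K_\Delta$ with the centre of $\Delta$, we see that
\begin{equation}\label{core}
\|A-A_0\oplus M'\|\le c_1+8c_0+r/10\le r/2.
\end{equation}

\subsubsection{Non-critical pairs}
Take the unital $C^*$-algebra generated by the image of $A$ in the Calkin algebra. Let $S$ be the image of $A$ under a faithful unital representation of this algebra, of infinite multiplicity, on a separable space. Then $\delta(S)\le1$ and $m(S-\lambda)=\mu(\lambda)$. Put
\begin{equation}\label{tildeA}
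\tilde A=A\oplus\bigoplus_{(k,\lambda)\ \text{non-critical}}S.
\end{equation}
By (H$_2$), the distance from $A$ to the normal operators does not exceed that from $\tilde A$.

For each non-critical pair apply Lemma \ref{l:edge} to $S-\lambda$. It gives a normal operator $S_{k,\lambda}$ which has $\lambda$ as an eigenvalue of infinite multiplicity and satisfies
\begin{equation}\label{edge}
\|S-S_{k,\lambda}\|\le(\mu(\lambda)^2+C)^{1/2}\le\max\{\mu(\lambda),r/2\}+C/r.
\end{equation}
We identify $H_{k,\lambda}$ with a subspace of $\ker(S_{k,\lambda}-\lambda)$.

\subsubsection{Adding up the errors}
With these identifications,
$$
F:=(A_0\oplus M')\oplus\bigoplus_{(k,\lambda)\ \text{non-critical}}S_{k,\lambda}\ =\ A_0\oplus\bigoplus_{k\ge0}N_k\oplus N_\infty,
$$
where $N_\infty$ is a bounded normal operator on the unused part of the space. In view of \eqref{swindle}, the operators
$$
F'=A_0\oplus\bigoplus_{k\ge0}T_k\oplus N_\infty\qquad\text{and}\qquad N=\bigoplus_{k\ge0}N'_k\oplus N_\infty
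$$
act on the same space as $F$ and $\tilde A$. The operator $N$ is normal.

Say that an operator $E$ is \emph{dominated} by $D\ge0$ if $2|(E\xi,\eta)|\le(D\xi,\xi)+(D\eta,\eta)$ for all $\xi,\eta$. This relation is additive and implies $\|E\|\le\|D\|$. A block diagonal operator is dominated by the operator which acts on each block as multiplication by the norm of that block.

Apply this to $F-F'$ and to $F'-N$. By \eqref{Nk}, $F-N$ is dominated by the operator $D_2$ which equals $c$ on the space of $A_0$, equals $2ch_k$ on the space $\bigoplus_\lambda H_{k,\lambda}$ of $N_k$, and vanishes on the space of $N_\infty$. Each $H_{k,\lambda}$ lies in a single summand of \eqref{tildeA}. Hence $D_2$ is block diagonal with respect to \eqref{tildeA}. It is at most $2c$ on $H$, and at most $2ch_k$ on the summand labelled by $(k,\lambda)$.

The operator $\tilde A-F$ is also block diagonal with respect to \eqref{tildeA}. It is dominated by the operator $D_1$ whose blocks are the right hand sides of \eqref{core} and \eqref{edge}. On $H$ we have $D_1+D_2\le r/2+2c\le r$. On every other summand $D_1+D_2\le r+C/r$ by \eqref{noncritical}. Thus $\|\tilde A-N\|\le r+C/r$, which proves \eqref{main3}. \qed

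\subsection{The lower bound \eqref{main4}}
For $d=0$, take $A=\sqrt h\,(\cdot\,,e_1)e_2$ with orthonormal $e_1,e_2$. Then $d_1(A)=0$, $\|[A,A^*]\|=h$ and $\|Ae_1\|-\|A^*e_1\|=\sqrt h$. Hence $\dist(A,\NN)\ge\sqrt h/2$.

Let $d>0$ and $b=(d^2+h)^{1/2}$. Let $A$ be a unilateral weighted shift whose squared weights first rise from $0$ to $d^2$ in steps of size at most $h$, and then alternate between $d^2$ and $b^2$. Then $\|[A,A^*]\|=h$. Up to a finite rank operator, $A$ is unitarily equivalent to a block Toeplitz operator with symbol $\left(\begin{smallmatrix}0&b\zeta\\d&0\end{smallmatrix}\right)$, $|\zeta|=1$, possibly with $b$ and $d$ interchanged.

The symbol of $A-\lambda$ has determinant $\lambda^2-bd\zeta$ and norm at least $b$. So $A-\lambda$ is Fredholm of index $0$ for $|\lambda|^2>bd$, and of index $-1$ for $|\lambda|^2<bd$. For $|\lambda|^2\le bd$ we have
$$
m_e(A-\lambda)=m_e((A-\lambda)^*)\le(bd-|\lambda|^2)/b\le d,
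$$
and $m_e(A)=d$. By (H$_1$), $d_1(A)=d$.

Let $N$ be normal, and put $t=\|A-N\|\ge d$ and $s=m_e(N)$. Suppose that $t<d+s$. Then $s>0$, so $N$ is Fredholm of index zero. Every point of the segment joining $A$ and $N$ is at distance less than $d$ from $A$ or less than $s$ from $N$, and is therefore Fredholm. This contradicts $\ind A=-1$. Hence $s\le t-d$.

In the Calkin algebra $A^*A+AA^*=2d^2+h$. In a faithful representation of this algebra, evaluate both sides on unit vectors $\xi$ with $\|N\xi\|=\|N^*\xi\|\to s$. This gives $2d^2+h\le2(t+s)^2\le2(2t-d)^2$. Consequently,
$$
t^2\ge\tfrac14\bigl(d+(d^2+h/2)^{1/2}\bigr)^2\ge d^2+h/8.
$$
This completes the proof of Theorem \ref{t:hilbert}. \qed

\end{document}
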